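# Center manifolds and Hopf bifurcation for quasilinear wave equations in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quasilinear wave equation on a bounded domain of any dimension, near an equilibrium or a smooth time-periodic solution. We assume that the linearized equation is damped on average along rays; the damping may be localized or change sign. We construct a smooth finite-dimensional center manifold, which attracts with asymptotic phase when there is no unstable spectrum. This gives a Hopf bifurcation theorem with uniqueness and exchange of stability. The smoothness of the bifurcating orbits tends to infinity as their amplitude tends to zero, but we show that they need not be $C^\infty$.

## 1. Introduction

### 1.1 Previous results

Kmit and Recke [KR1] proved a Fredholm alternative, regularity and smooth dependence for linear time-periodic wave equations on an interval. Their stated aim was a theory of continuation and bifurcation for semilinear equations in one space variable.

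They proved Hopf theorems for such equations in [KR2, KR3]. In [KR3] they leave three questions open:

1. Does the Hopf theorem extend to higher dimensions?
2. Does it extend to quasilinear equations, and in what form?
3. Does the direction of bifurcation determine stability?

They raise the higher-dimensional Fredholm problem again in [KR4]. Their 2026 regularity theory [KR5] is one-dimensional. As reported in [KR3], Kosovalić and Pigott treated symmetric semilinear equations on cubes, and Koch stated a multidimensional quasilinear Hopf theorem without proof.

Craig [C] studied bifurcation for dissipative wave equations by the Nash–Moser method. Koch and Antman [KA] treated parabolic-hyperbolic equations. Abstract invariant manifold theorems allowing a loss of derivatives are due to Renardy [Re], Koch [Ko] and, for stable and unstable manifolds, Shatah and Zeng [SZ]. The last of these assumes energy inequalities for the linearizations at all nearby states. To my knowledge, none of these theorems has been shown to apply under a condition on rays alone.

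For *linear* equations, the role of rays is classical [BLR, KT, L]. Burq, Dehman and Le Rousseau [BDL] proved that observability under geometric control survives perturbations of the metric.

The main new results here are Theorems 2–4. They answer the three questions for scalar equations with Dirichlet conditions. We do not treat delays or other boundary conditions.

### 1.2 Setting

Let $\Omega$ be a smooth bounded domain in $\mathbb R^d$, or the torus $\mathbb T^d$. Write $y=(t,x)$ and $\partial=\partial_y$. Repeated Greek indices are summed from $0$ to $d$. Consider
$$g^{\alpha\beta}(y,u,\partial u,\lambda)\,\partial_\alpha\partial_\beta u=f(y,u,\partial u,\lambda),\qquad u|_{\partial\Omega}=0, \tag{1}$$
with a finite-dimensional parameter $\lambda$. The functions $g^{\alpha\beta}=g^{\beta\alpha}$ and $f$ are real, smooth and $T$-periodic in $t$.

Put $g_0=g(y,0,0,0)$. We assume that $g^{00}=1$, that the spatial block of $g_0$ is negative definite, and that $f(y,0,0,0)=0$. A smooth periodic solution of any size, along which the spatial block is negative definite, can be moved to $u=0$ by subtraction. Write the linearization at $u=0$, $\lambda=0$ as
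$$P_0=\partial_\alpha g_0^{\alpha\beta}\partial_\beta+b^\alpha\partial_\alpha+c .$$

All solutions below satisfy the Dirichlet condition. Let $E=H^1_0\times L^2$, with norm $\|\cdot\|$. Capital letters denote Cauchy data, as in $U=(u,\partial_tu)$. Put
$$|u(t)|_k=\sum_{j\le k}\|\partial_t^ju(t)\|_{H^{k-j}(\Omega)} .$$
Let $X^k(I)$ consist of the functions for which this quantity is locally essentially bounded on $I$. For compact $I$ we use the supremum norm. Let $M:E\to E$, $U(0)\mapsto U(T)$, be the monodromy operator of $P_0$.

**Rays.** Let $p=g_0^{\alpha\beta}\zeta_\alpha\zeta_\beta$, where $\zeta=(\tau,\xi)$, and let $H_p=\partial_\zeta p\cdot\partial_y-\partial_yp\cdot\partial_\zeta$. Let $\Sigma$ be the set $\{p=0,\ \zeta\neq0,\ x\in\overline\Omega\}$ modulo real scalings of $\zeta$. On this set
$$e:=\tau\partial_\tau p=\tau^2-p(y,0,\xi)\asymp|\zeta|^2 .$$
In particular $\tau\ne0$. The field $V=H_p/\partial_\tau p$ is defined on $\Sigma$, and $Vt=1$.

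Let $\rho$ be a defining function of $\partial\Omega$, positive in $\Omega$. Remove the transversal and the diffractive boundary points:
$$\Sigma^\circ=\Sigma\setminus\big(\{\rho=0,\ V\rho\ne0\}\cup\{\rho=V\rho=0,\ V^2\rho>0\}\big).$$
Choose vector fields $Y_1,\dots,Y_J$ on $\overline\Omega$ that generate the fields tangent to $\partial\Omega$. Put
$$\pi=(x,\ Y_1\cdot\xi/\tau,\ \dots,\ Y_J\cdot\xi/\tau),$$
regarded as a map into Euclidean space. On a time slice $\Sigma_t$, the map $\pi$ identifies exactly the boundary points related by reflection. It is injective on $\Sigma_t^\circ$, so functions on $\Sigma_t^\circ$ are also functions on $\pi(\Sigma_t^\circ)$.

A *ray* is a Lipschitz curve $\Gamma$ such that $\Gamma(t)\in\pi(\Sigma_t^\circ)$ and $\Gamma'(t)=(V\pi)(t,\Gamma(t))$ for almost every $t$. These are the generalized bicharacteristics of Melrose and Sjöstrand [H, §24.3], but our proofs use only the definition just given.

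Set
$$\sigma_l=\frac{2\tau\, b^\alpha\zeta_\alpha+(2l+1)\,\partial_tp}{e}.$$

**Condition $(N_l)$.** There are $\sigma_*,K>0$ such that every ray on every interval $[s,t]$ satisfies
$$\int_s^t\sigma_l\ \ge\ 2\sigma_*(t-s)-K .$$

These are multidimensional $L^2$ analogues of the non-resonance conditions in [KR1]. Since $\sigma_l$ is affine in $l$, conditions $(N_0)$ and $(N_m)$ imply all intermediate ones, with common constants. For autonomous equations all the conditions coincide.

For $\partial_t^2-\Delta+b(x)\partial_t$ we have $\sigma_l=b$, and if $b\geq0$ then $(N_0)$ is the geometric control condition. For $\partial_t^2-a(x)^2\partial_x^2+b(x)\partial_t$ on an interval, $(N_0)$ says $\int b/a>0$. Up to time reversal this is the condition in [KR3].

### 1.3 Results

The first theorem is the linear background. Its spectral assertions are of the type proved in [KT, L].

**Theorem 1.** Assume $(N_0)$. Then the essential spectral radius satisfies $r_{\rm ess}(M)<1$. The $T$-periodic energy solutions of $P_0u=0$ form a space of finite dimension $n_0$. The $T$-periodic $F\in L^2_{\rm loc}$ for which $P_0u=F$ has a $T$-periodic energy solution form a closed subspace of codimension $n_0$. If also $(N_l)$ holds and $F\in X^l$, these solutions lie in $X^{l+1}$.

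Conversely, if rays are determined by their initial points, then $r_{\rm ess}(M)<1$ implies $(N_0)$.

Rays are determined by their initial points when there is no contact of infinite order with the boundary [H, §24.3]. In that case $(N_0)$ is exactly the spectral condition $r_{\rm ess}(M)<1$.

Under $(N_0)$, split $E=E_s\oplus E_c\oplus E_u$ according to the spectrum of $M$ inside, on and outside the unit circle. The spaces $E_c$ and $E_u$ are finite-dimensional. Let $\Pi$ be the spectral projection onto $E_c$.

**Theorem 2 (center manifold).** Let $k\ge1$ and $m>d/2+k+2$ be integers. Assume $(N_0)$ and $(N_m)$. There are $\varepsilon,\gamma,C>0$ and functions $\mathbf u(\cdot\,;z,\lambda)\in X^{m+1}(\mathbb R)$, for $z\in E_c$ and $|\lambda|\le\varepsilon$, with $\Pi\mathbf U(0;z,\lambda)=z$ and the following properties.

1. *Smoothness.* The map $(z,\lambda)\mapsto\mathbf u\in X^{m-k}(I)$ is $C^k$ for every compact interval $I$. The map $\Psi_\lambda(z)=\mathbf U(0;z,\lambda)$ satisfies $\Psi_0(z)=z+O(|z|^2)$ in $E$.

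2. *Invariance.* There is a $C^k$ family of diffeomorphisms $\phi_\lambda$ of $E_c$ with $\mathbf u(t+T;z,\lambda)=\mathbf u(t;\phi_\lambda z,\lambda)$. If $|z|\le\varepsilon$, then on $[0,T]$ the function $\mathbf u$ solves (1) and $|\mathbf u|_{m+1}\le C(|z|+|\lambda|)$. If (1) is autonomous, time translations act on $z$ by the flow of a $C^k$ vector field $Z(z,\lambda)$.

3. *Completeness.* Every solution of (1) on $\mathbb R$ with $\sup_t|u(t)|_{m+1}\le\varepsilon$ equals $\mathbf u(\cdot\,;\Pi U(0),\lambda)$.

4. *Attraction.* Suppose $E_u=0$. A solution with compatible data and $|u(0)|_{m+1}\le\varepsilon$ continues as long as $\|U(t)\|\le\varepsilon$. If this bound holds on $[0,t_*)$, where $t_*\le\infty$, then on that interval $|u|_{m+1}\le C\varepsilon$ and, for some $z_*$,
$$\|U(t)-\mathbf U(t;z_*,\lambda)\|\le Ce^{-\gamma t/2}\,\|U(0)-\Psi_\lambda(\Pi U(0))\|. \tag{2}$$

5. *Stability.* Suppose $E_u=0$. Let $\mathcal I$ be a compact, Lyapunov stable invariant set of $\phi_\lambda$, with $\mathcal I$ and $\lambda$ sufficiently near $0$. Then data as in part 4 that are close enough in $E$ to $\Psi_\lambda(\mathcal I)$ give global solutions, and (2) holds for all $t\geq0$.

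Thus continuation, folds, period doubling and torus bifurcation for (1) reduce to the same questions for the finite-dimensional map $\phi_\lambda$.

For an autonomous equation, call $\Lambda$ an eigenvalue if the linearization has a nonzero solution $e^{\Lambda t}\varphi(x)$.

**Theorem 3 (Hopf bifurcation).** Let (1) be autonomous, with $\lambda\in\mathbb R$ and $f(x,0,0,\lambda)=0$. Assume $(N_0)$. Suppose that at $\lambda=0$ the number $i\omega_0$, $\omega_0>0$, is an algebraically simple eigenvalue with eigenfunction $\varphi$, and that $\pm i\omega_0$ are the only eigenvalues in $i\omega_0\mathbb Z$. Suppose that its continuation satisfies $\operatorname{Re}\Lambda'(0)\ne0$. Fix an integer $m>d/2+7$.

1. For every $k\geq2$ there are $s_k>0$ and a $C^k$ curve
$$(-s_k,s_k)\ni s\mapsto(\lambda(s),\omega(s),v_s)\in\mathbb R^2\times C^k(\mathbb R/2\pi\mathbb Z\times\overline\Omega)$$
such that $u_s=v_s(\omega(s)t,x)$ solves (1) at $\lambda(s)$. Moreover $\lambda(s)=O(s^2)$, $\omega(s)=\omega_0+O(s^2)$ and $v_s=s\operatorname{Re}(e^{it}\varphi)+O(s^2)$.

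2. Every nonzero $2\pi/\omega$-periodic solution with $|\lambda|+|\omega-\omega_0|+\sup_t|u|_{m+1}$ small is a time shift of some $u_s$.

3. Suppose that all other eigenvalues at $\lambda=0$ have negative real part, and let $s\ne0$ be small. If $\lambda''(0)\operatorname{Re}\Lambda'(0)>0$, then $u_s$ is orbitally stable with asymptotic phase. That is, compatible data with $|u(0)|_{m+1}\le\varepsilon$ that are close enough in $E$ to the orbit give global solutions, which stay close to it and converge exponentially in $E$ to a time shift of $u_s$. If $\lambda''(0)\operatorname{Re}\Lambda'(0)<0$, the orbit is unstable.

In the semilinear theorem of [KR3], all the small orbits are $C^\infty$. This fails for quasilinear equations, so $s_k$ must be allowed to depend on $k$.

**Theorem 4.** There is an equation on $\mathbb T^1$ with $C^\infty$ coefficients, satisfying the hypotheses of Theorem 3, with the following property. For every large integer $N$, its Hopf branch contains an orbit at $\lambda=1/(N-\frac32)$ that is $C^{N-1}$ but not $C^N$.

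**Method.** The propagator of a wave equation is not norm-continuous in the principal coefficients. We show that over a long time $L$ its discontinuity is only $O(e^{-\sigma_*L})$, even for time-dependent perturbations (Lemma 6). This is small enough to preserve the spectral splitting. A second estimate (Lemma 7), analogous to the damping estimates used by Zumbrun and others for shock waves, controls high derivatives by the energy. The nonlinear construction takes place in weighted spaces on the whole time axis, as in [VI].

## 2. Standard facts

Fix an integer $m>d/2+2$. Let $J^ku$ list the space-time derivatives of $u$ of order at most $k$. A *$\delta$-perturbation* on a time interval is an operator
$$P=P_0+a\cdot J^2,\qquad a\text{ real},\quad \sup_t|a(t)|_m\le\delta .$$
Its coefficients lie in $W^{2,\infty}$. We use Moser's composition estimates and the product estimate $|vw|_l\le C|v|_j|w|_l$ for $j\ge l$, $j>d/2$.

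The following finite-time facts are standard; see [DH, Ka]. The first three hold uniformly for small $\delta$.

**(S1)** The Cauchy problem for $Pu=F\in L^2$ is well posed in $E$ in both time directions. Write $S_P(t,s)$ for the propagator. Every energy solution is a limit in energy of $H^2$ solutions whose right sides converge in $L^2$.

**(S2)** For $1\le l\le m$, elliptic regularity and Leibniz' rule give
$$|u|_{l+1}\le C\big(|\partial_t^lu|_1+|Pu|_{l-1}+|u|_l\big),$$
$$\big|[\partial_t^l,P]u-l(\partial_tg_0^{\alpha\beta})\partial_\alpha\partial_\beta\partial_t^{l-1}u\big|_0\le C|u|_l+C\delta|u|_{l+1}.$$

**(S3)** Let $0\le l\le m$ and $Pu\in X^l$. An energy solution that lies in $X^{l+1}$ on some open time interval does so throughout. The norm $|u(t)|_{l+1}$ is then continuous, and for $|t-s|\le L$,
$$|u(t)|_{l+1}\le C_L\Big(|u(s)|_{l+1}+\sup_{[s,t]}|Pu|_l\Big).$$

**(S4)** Small data in $H^{m+1}\times H^m$ that satisfy the compatibility conditions give a unique local solution of (1) in $\bigcap_jC^jH^{m+1-j}$. It continues as long as $|u|_{m+1}$ stays small.

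## 3. The high-frequency estimate

**Proposition 5.** Assume $(N_l)$, where $0\le l\le m$. There is $K_0$ such that the following holds for every $L\ge1$. Let $P_n$ be $\delta_n$-perturbations on $[0,L]$ with $\delta_n\to0$. Let $u_n$ be bounded in $X^{l+1}([0,L])$, with $u_n\to0$ and $P_nu_n\to0$ in $X^l([0,L])$. Then
$$\limsup|u_n(L)|_{l+1}\le K_0e^{-\sigma_*L}\limsup|u_n(0)|_{l+1}.$$

The proof uses the defect measures of Gérard and Tartar [G, Ta]. The treatment of the boundary follows ideas of [GL, L].

*Proof.* Pass to a subsequence realizing the upper limit on the left.

**Step 1. The differentiated equation.** Let $Q=(0,L)\times\Omega$, and let $\partial Q$ denote its lateral boundary, with outer normal $\mathbf n$. Let $g_n$ be the principal coefficients of $P_n$, so that $g_n\to g_0$ in $C^1$. Put
$$\mathcal L_n=\partial_\alpha g_n^{\alpha\beta}\partial_\beta,\qquad v_n=\partial_t^lu_n,\qquad W^n_{\alpha\beta}=\partial_\alpha\partial_\beta\partial_t^{l-1}u_n ,$$
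omitting $W^n$ if $l=0$. By (S2), $|u_n|_{l+1}$ and $|v_n|_1$ are comparable up to $o(1)$, and
$$F_n:=\mathcal L_nv_n=-b^\alpha\partial_\alpha v_n-l(\partial_tg_0^{\alpha\beta})W^n_{\alpha\beta}+o(1)\quad\text{in }L^2(Q). \tag{3}$$

Let $Y$ be a real vector field vanishing near $t=0$ and $t=L$, and let $w$ vanish on $\partial Q$. Integration by parts gives
$$\int_Q\mathcal E(\partial w)+2\operatorname{Re}\int_Q\mathcal L_nw\,\overline{Yw}=\int_{\partial Q}(Y\cdot\mathbf n)\,g_n(\mathbf n,\mathbf n)\,|\partial_{\mathbf n}w|^2 . \tag{4}$$
Here $\mathcal E$ is the Hermitian form with symbol $H_{p_n}(Y\cdot\zeta)-p_n\operatorname{div}Y$, where $p_n=g_n(\zeta,\zeta)$. Note that $g_n(\mathbf n,\mathbf n)<0$. All our uses of (4) are justified by the approximation in (S1). Taking $Y$ transversal shows that $\partial_{\mathbf n}v_n$ is bounded in $L^2_{\rm loc}(\partial Q)$.

**Step 2. The measure.** Extend $v_n$, $F_n$ and $W^n$ by zero outside $\Omega$. The sequences $\partial v_n$, $F_n$ and $W^n$ tend weakly to zero in $L^2$. After extraction they have a joint defect measure. The block belonging to the gradient $\partial v_n$ has the form $\zeta_\alpha\zeta_\beta\,\mu$ with $\mu\ge0$.

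Differentiating the extensions produces only boundary layers with densities $O(|\partial_{\mathbf n}v_n|)$. These are compact in $H^{-1}_{\rm loc}$. Hence
$$\partial_\alpha(g_0^{\alpha\beta}\partial_\beta v_n)\to0,\qquad \partial_tW^n_{\alpha\beta}-\partial_\alpha\partial_\beta v_n\to0\qquad\text{in }H^{-1}_{\rm loc}.$$
By the localization principle, $\mu$ is supported in $\{p=0\}$, where $\tau\ne0$. Likewise, the mixed measure of $W^n_{\alpha\beta}$ and $\partial v_n$ is $(\zeta_\alpha\zeta_\beta/\tau)\,\zeta\mu$. By (3), the mixed measure of $F_n$ and $\partial v_n$ is $\kappa\zeta\mu$, where
$$\kappa=-b^\alpha\zeta_\alpha-l\,\partial_tp/\tau .$$

Flatten the boundary locally by a change of $x$ with Jacobian one, and take $\rho=x_d$. Write $\zeta'=(\tau,\xi_1,\dots,\xi_{d-1})$. A *test symbol* is a real smooth symbol of degree zero, compactly supported in $y$, of one of two kinds:

- a symbol $h(y,\zeta)$ supported over the interior of $Q$;
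- a tangential symbol $h(y,\zeta')$ in a boundary chart.

Tangential operators may be used to test the measure, because $\zeta'\ne0$ on $\operatorname{supp}\mu$. Indeed, one can insert a multiplier that vanishes near $\zeta'=0$ and equals one near the support. This changes the localized sequence $\partial v_n$ by $o(1)$ and turns tangential operators into ordinary pseudodifferential operators [H, Theorem 18.1.35].

**Step 3. The transport identity.** Let $h$ be a test symbol and $q=h^2\,Y\cdot\zeta$. We claim that
$$\int(H_pq+2\kappa q)\,d\mu\quad\begin{cases}=0&\text{if $h$ is interior or $Y$ is tangent to $\partial Q$},\\ \le0&\text{if }Y\cdot\mathbf n\ge0.\end{cases} \tag{5}$$

In a boundary chart we may assume $g_n^{dd}=-1$. To see this, multiply $g_n$ by $\psi_n=1/|g_n^{dd}|$, which converges in $C^1$ to a smooth $\psi>0$. This replaces $p$ by $\psi p$ and $\kappa$ by $\psi\kappa+\frac12H_p\psi$. On $\{p=0\}$, the effect on (5) is only to replace $Y$ by $\psi Y$.

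Let $B$ be a properly supported quantization of $h$. It preserves the Dirichlet condition. Calderón's commutator estimate [Tay] gives
$$\|[a,B]\partial_\alpha\|_{L^2\to L^2}\le C\|a\|_{C^1}$$
for all $\alpha$ in the interior case, and for tangential $\partial_\alpha$ in the boundary case. In the boundary case $g_n^{dd}$ is constant. So in both cases
$$\|[\mathcal L_n-\mathcal L_0,B]\|_{H^1\to L^2}\le C\|g_n-g_0\|_{C^1}\to0 .$$
Also, $[\mathcal L_0,B]$ is a sum of order-zero operators of the same kind as $B$, composed with derivatives of order at most one. Its principal symbol is $iH_ph$.

Apply (4) to $w=Bv_n$. The left side converges to
$$\int\Big(h^2H_p(Y\cdot\zeta)+2h(\kappa h+H_ph)\,Y\cdot\zeta\Big)d\mu ,$$
which proves (5). By polarization, the equality case also holds for $q=h\,Y\cdot\zeta$.

**Step 4. The measure is carried by $\Sigma^\circ$.** Let $\chi\in C_c^\infty(\mathbb R)$ equal one near zero, and write $\dot\rho=H_p\rho$. This is the symbol of a vector field with $Y\cdot\mathbf n>0$.

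First take $q=h(y)^2\rho\,\chi(\rho/\epsilon)\dot\rho$. Its vector field vanishes on the boundary. Letting $\epsilon\to0$ in (5) gives $\int_{\rho=0}h^2\dot\rho^2\,d\mu=0$. So the transversal points have measure zero.

Next, the normalized discriminant $D=(\dot\rho^2-4g_0^{dd}p)/|\zeta'|^2$ is a tangential symbol. On $\{p=0,\ |\zeta|=1\}$ we have $D\asymp\dot\rho^2$ and $H_pD=O(|\dot\rho|)$. Take
$$q=h_\epsilon^2\dot\rho,\qquad h_\epsilon=h(y,\zeta')\,\chi(\rho/\epsilon)\,\chi(D/\epsilon).$$
On its support $\dot\rho=O(\sqrt\epsilon)$. Hence $q$ and $\dot\rho\,H_p(h_\epsilon^2)$ are bounded and tend to zero pointwise. The inequality in (5) gives
$$\int_{\rho=\dot\rho=0}h^2\,H_p^2\rho\,d\mu\le0 .$$
A point with $\rho=\dot\rho=0$ is determined by $(y,\zeta')$. We can therefore localize $h$ near any diffractive point, where $H_p^2\rho>0$. So the diffractive points also have measure zero.

**Step 5. A continuity equation.** Let $\nu$ be the image of $e\mu$ on $\Sigma$. For $q=\tau\varphi$, with $\varphi$ an even test symbol, (5) reads
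$$\int(V\varphi-\sigma_l\varphi)\,d\nu=0. \tag{6}$$

This identity extends to $\varphi=\Phi(t,\pi)$ for every smooth $\Phi$ compactly supported in $0<t<L$. Indeed, after a partition of unity, in a boundary chart $\varphi$ is a smooth function of $(y,\xi'/\tau,\rho\xi_d/\tau)$. Thus near $\Sigma$ we have $\varphi=\varphi_0+\rho\varphi_1$, with $\varphi_0$ tangential. Identity (6) holds for $\varphi_0$ and for the interior symbol $(1-\chi(\rho/\epsilon))\rho\varphi_1$. The remainder $\chi(\rho/\epsilon)\rho\varphi_1$ tends uniformly to zero. Its derivative along $V$ converges boundedly to $1_{\rho=0}\,\varphi_1V\rho$, which vanishes $\nu$-almost everywhere by Step 4.

The energies are bounded, so the image of $\nu$ under $(t,\pi)$ has the form $\nu_t\,dt$ with bounded masses $|\nu_t|$. By (6),
$$\partial_t\nu_t+\operatorname{div}\big((V\pi)\nu_t\big)=-\sigma_l\nu_t. \tag{7}$$
Here $V\pi$ and $\sigma_l$ are bounded Borel functions, extended by zero off $\pi(\Sigma^\circ_t)$. We take the weakly continuous representative of $\nu_t$ on $[0,L]$.

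**Step 6. Decay of mass.** We use Ambrosio's superposition principle [AGS, Theorem 8.2.1]. It says that a weakly continuous family of probability measures solving a continuity equation with bounded Borel velocity is the family of time marginals of a measure on integral curves.

To remove the source in (7), add a real variable $z$. Fix $c_0>\sup|\sigma_l|$ and put
$$\tilde\nu_t=\nu_t\otimes e^z1_{z<-c_0t}\,dz+\Big(\int_0^t(c_0+\sigma_l)e^{-c_0s}\nu_s\,ds\Big)\otimes\delta_{z=-c_0t}.$$
Differentiation shows that $\tilde\nu_t$ solves the continuity equation with velocity $(V\pi,\sigma_l)$ for $z<-c_0t$ and velocity $(0,-c_0)$ elsewhere. Its mass is finite and constant, so the principle applies.

Along integral curves, $z+c_0t$ is nondecreasing. The curves with $z(t)<-c_0t$ have total mass $e^{-c_0t}|\nu_t|$. By Step 4 and Fubini's theorem, almost all of them project to rays on $[s,t]$. By $(N_l)$ they satisfy
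$$z(s)<-c_0t-2\sigma_*(t-s)+K,$$
and they also satisfy $z(s)<-c_0s$. Measuring this set with $\tilde\nu_s$ gives
$$|\nu_t|\le e^{K-2\sigma_*(t-s)}|\nu_s|. \tag{8}$$

Finally, $|\nu_t|\,dt$ is comparable to the weak limit of $|u_n(t)|^2_{l+1}dt$. By (S3) on $[0,1]$ and on $[L-1,L]$,
$$\int_0^1|\nu_t|\,dt\le C\limsup|u_n(0)|^2_{l+1},\qquad \lim|u_n(L)|_{l+1}^2\le C\int_{L-1}^L|\nu_t|\,dt .$$
These constants do not depend on $L$. Now (8) proves the proposition. ∎

## 4. Linear theory

Assume $(N_0)$ in Lemmas 6–8. From now on $L\geq1$ is a multiple of $T$.

**Lemma 6.** We have $r_{\rm ess}(M)\le e^{-\sigma_*T}$. Moreover, for each $L$ there is $\delta>0$ such that every $\delta$-perturbation satisfies
$$\|S_P(L,0)-M^{L/T}\|\le5K_0e^{-\sigma_*L}.$$

*Proof.* Let $P_n$ be $\delta_n$-perturbations with $\delta_n\to0$. If $U_n\rightharpoonup0$ in $E$, the solutions of $P_nu_n=0$ with these data tend to zero in $C([0,L];L^2)$, by compactness and uniqueness. Proposition 5 gives
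$$\limsup\|S_{P_n}(L,0)U_n\|\le K_0e^{-\sigma_*L}\limsup\|U_n\|. \tag{9}$$
With $P_n=P_0$ this bounds the essential norm of $M^{L/T}$, and the first claim follows.

Put $R_n=S_{P_n}(L,0)-M^{L/T}$. Then $R_n\to0$ strongly, by the energy estimate for smooth compactly supported data and by density. Any sequence of unit vectors has a subsequence $U_n\rightharpoonup U$. Write $R_nU_n=R_nU+R_n(U_n-U)$ and apply (9) to $P_n$ and to $P_0$. This gives $\limsup\|R_n\|\le4K_0e^{-\sigma_*L}$. ∎

Fix $\gamma\in(0,\sigma_*)$ such that, for $n\ge0$,
$$\|M^n|_{E_s}\|+\|M^{-n}|_{E_u}\|\le Ce^{-\gamma nT}.$$
On $E_c$ the powers $M^{\pm n}$ grow at most polynomially.

**Lemma 7.** Assume also $(N_l)$, where $l\le m$. For small $\delta$, every $\delta$-perturbation on $[s,t]$ and every $u\in X^{l+1}$ with $Pu\in X^l$ satisfy
$$|u(t)|_{l+1}\le Ce^{-\gamma(t-s)}|u(s)|_{l+1}+C\sup_{s\le t'\le t}e^{-\gamma(t-t')}\big(|Pu(t')|_l+|u(t')|_1\big).$$

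*Proof.* The case $l=0$ is trivial. For $l\geq1$, choose $\gamma<\gamma'<\sigma_*$ and then $L$ with $K_0e^{-\sigma_*L}<e^{-\gamma'L}$. There are $\delta$ and $C$ such that
$$|u(L)|_{l+1}\le e^{-\gamma'L}|u(0)|_{l+1}+C\sup_{[0,L]}\big(|Pu|_l+|u|_l\big).$$
Otherwise, take counterexamples with $\delta=1/n$, $C=n$ and $|u_n(L)|_{l+1}=1$. They are bounded by (S3), and they contradict Proposition 5.

Iterate this inequality, using (S3) on the two end intervals. This gives the lemma with $|u(t')|_l$ in place of $|u(t')|_1$. Induction on $l$ finishes the proof. ∎

Let $X^k_\eta$ be the space with norm $\|u\|_{k,\eta}=\sup_{t\in\mathbb R}e^{-\eta|t|}|u(t)|_k$.

**Lemma 8.** Assume also $(N_l)$, where $l\le m$, and let $0<\eta_0<\gamma/2$. There are $\delta,C>0$ with the following property. For every $\eta\in[\eta_0,\gamma/2]$, every $\delta$-perturbation on $\mathbb R$, every $z\in E_c$ and every $F\in X^l_\eta$, the problem
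$$Pu=F,\qquad \Pi U(0)=z$$
has a unique solution in $X^1_\eta$. It satisfies
$$\|u\|_{l+1,\eta}\le C\big(|z|+\|F\|_{l,\eta}\big). \tag{10}$$

*Proof.* **The case $l=0$.** Put $A=M^{L/T}$ and $U_j=U(jL)$. The equation is equivalent to
$$U_{j+1}=AU_j+R_jU_j+G_j,$$
where $G_j$ is the Duhamel term. For small $\delta$, Lemma 6 gives $\|R_j\|\le5K_0e^{-\sigma_*L}$.

Use the norm $\sup_je^{-\eta L|j|}\|U_j\|$. When all $R_j$ vanish, variation of constants gives the unique solution: sum the stable part from $-\infty$, the unstable part from $+\infty$, and the central part from $0$. Geometric series bound the norm of the map $(G_j)\mapsto(U_j)$ by $Ce^{\gamma L/2}$, where $C$ depends on $\eta_0$ but not on $L$. Choose $L$ with $5CK_0e^{(\gamma/2-\sigma_*)L}<1/2$, and then choose $\delta$. A Neumann series and (S3) prove the claim.

**Solutions with data in $E_c\oplus E_u$.** Let $u$ solve $P_0u=0$ with such data. We show that $u\in X^{l+1}$, with polynomial growth as $t\to-\infty$.

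By density, the spectral projection maps some finite-dimensional subspace of $C_c^\infty(\Omega)^2$ bijectively onto $E_c\oplus E_u$. Let $u_n$ be the smooth solution whose data at time $-nT$ lie in this subspace and project to $U(-nT)$. These data are $O(n^c)$ in every norm, for a fixed $c$. Hence
$$\|U_n(t)-U(t)\|\le Cn^ce^{-\gamma(t+nT)}\qquad(t\ge-nT).$$
Apply Lemma 7 to $u_n$ and let $n\to\infty$. This gives $|u(t)|_{l+1}\le C(1+|t|)^c$ for $t\le0$.

**General $l$.** Multiply $P-P_0$ and $F$ by $\chi_+(t+R)$, where $\chi_+$ is smooth, vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. This changes $\delta$ by a fixed factor. Let $u_R\in X^1_\eta$ be the corresponding solution.

For $t<-R$ it solves $P_0u_R=0$. Since $\eta<\gamma$, it has no stable component there. By the preceding argument and (S3), $u_R\in X^{l+1}$, with polynomial growth at $-\infty$. Lemma 7 with $s\to-\infty$, together with the case $l=0$, gives (10) uniformly in $R$. Pass to a weak limit as $R\to\infty$ and use uniqueness. ∎

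**Proof of Theorem 1.** By Lemma 6, $I-M$ is Fredholm of index zero. Periodic solutions correspond to solutions of $(I-M)U(0)=\mathcal RF$, where $\mathcal R$ is the Duhamel map on $[0,T]$. The map $\mathcal R$ is onto $E$: take $F=P_0(\chi u)$, where $P_0u=0$ and $\chi(t)$ is zero near $0$ and one near $T$. This proves the Fredholm alternative. Regularity follows from Lemma 8.

For the converse, let $\Gamma$ be a ray on $[s,t]$. We may assume $t-s\geq1$. There is a weakly null sequence of solutions of $P_0u=0$, with $\|U_n(s)\|=1$, for which $\nu_s$ is a point mass at $\Gamma(s)$ and $|\nu_s|\asymp1$. For interior points, Gaussian beams [Ra] supply such a sequence. Boundary points follow by a diagonal argument, since interior points are dense and (7) makes the maps $t\mapsto\nu_t$ equicontinuous.

In Section 3, condition $(N_l)$ was used only to obtain (8). By uniqueness of rays, the curves in Step 6 now follow $\Gamma$ until $z+c_0t$ reaches zero. So $z(t)<-c_0t$ exactly when $z(s)<-c_0t-\int_s^t\sigma_0$, and
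$$|\nu_t|=\exp\Big(-\int_s^t\sigma_0\Big)|\nu_s|.$$
Hence $\exp(-\int_s^t\sigma_0)\le C\|S_{P_0}(t,s)\|_{\rm ess}^2$. If $r_{\rm ess}(M)<1$, the right side decays exponentially in $t-s$, which is $(N_0)$. ∎

## 5. Proof of Theorem 2

By Taylor's formula, (1) has the form
$$P_0u+a(y,J^1u,\lambda)\cdot J^2u=F_\lambda,\qquad a(y,0,0)=0,\quad F_\lambda=f(y,0,0,\lambda).$$
Modify $a$ away from the origin so that it has compact support in $(J^1u,\lambda)$.

We choose the constants in the following order. First fix $\eta_0>0$, small in terms of $m,k,\gamma$ as specified in Step 3. Next take $\delta$ from Lemma 8, for all $l\le m$. Finally take $r>0$ small, and let $|\lambda|<r$. In Steps 1 and 2 the constants do not depend on $r$. Write
$$[w]_l(t)=\sup_{|s-t|\le1}|w(s)|_l .$$

Let $0\le\psi\in C_c^\infty(-1,1)$ have integral one. Let $\chi$ be smooth, equal to one on $[0,1]$ and zero on $[4,\infty)$. Define
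$$\theta[u](t)=\chi\Big(r^{-2}\!\int\psi(t-s)\|U(s)\|^2ds\Big),\qquad \mathcal A(u,\lambda)=\theta[u]\,a(\cdot,J^1u,\lambda).$$
Let $I_u$ be the closed set of times at which the argument of $\chi$ is at most $4$. Call $u\in X^{m+1}_{\eta_0}$ *admissible* if $\sup_t|\mathcal A(u,\lambda)|_m\le\delta$ and
$$G(u,\lambda):=P_0u+\mathcal A(u,\lambda)\cdot J^2u-F_\lambda=0 .$$

**Step 1. Existence.** Suppose $u\in X^1_{\eta_0}$ solves $Pu=F_\lambda$ for some $\delta$-perturbation $P$. Apply Lemma 8 to the translates of $u$ by multiples of $T$, and use (S3). For all $s$ and $t$ we obtain
$$|u(t)|_{m+1}\le Ce^{\eta_0|t-s|}\big(\|U(s)\|+|\lambda|\big). \tag{11}$$
If $t\in I_u$, then $\|U(s)\|\le2r$ for some $s$ with $|s-t|\le1$. Hence $[u]_{m+1}(t)\le Cr$, and the derivatives of $\theta[u]$ are bounded independently of $r$. Therefore
$$\sup_t|\mathcal A(u,\lambda)|_m\le Cr\le\delta. \tag{12}$$

The set $\mathcal B=\{\tilde a:\sup_t|\tilde a|_m\le\delta\}$ is convex, and it is compact in $L^2_{\rm loc}(\mathbb R\times\overline\Omega)$. Fix $z$ and $\lambda$. For $\tilde a\in\mathcal B$, let $u_{\tilde a}$ be the solution from Lemma 8 with $P=P_0+\tilde a\cdot J^2$ and $F=F_\lambda$.

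By (12), the map $\tilde a\mapsto\mathcal A(u_{\tilde a},\lambda)$ sends $\mathcal B$ into itself. It is continuous. Indeed, if $\tilde a_n\to\tilde a$, then $u_{\tilde a_n}$ is precompact in $C^2_{\rm loc}(\mathbb R\times\overline\Omega)$ by (10), and every limit equals $u_{\tilde a}$ by uniqueness. The Schauder–Tychonoff theorem gives an admissible $u$ with $\Pi U(0)=z$.

**Step 2. Uniqueness and Lipschitz dependence.** Let $(u,\lambda)$ and $(u',\lambda')$ be admissible, with coefficients $\mathcal A,\mathcal A'$ and central data $z,z'$. The difference $w=u-u'$ satisfies
$$(P_0+\mathcal A\cdot J^2)w=F_\lambda-F_{\lambda'}-(\mathcal A-\mathcal A')\cdot J^2u' .$$
Put $D(t)=[w]_m(t)+|\lambda-\lambda'|$. We claim that
$$|(\mathcal A-\mathcal A')\cdot J^2u'|_{m-1}\le CrD. \tag{13}$$
The left side vanishes off $I_u\cup I_{u'}$. On this union, (11) gives $[u]_{m+1}+[u']_{m+1}\le C(r+D)$. There are two cases.

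- If $D\ge r$, then (13) follows from (12).
- If $D\le r$, both functions are $O(r)$. The time derivatives of $\theta[u]-\theta[u']$, including the one of order zero, are then $O(D/r)$. So $|\mathcal A-\mathcal A'|_{m-1}\le CD$, while $|J^2u'|_{m-1}\le Cr$.

Apply (10) with $l=m-1$ and absorb the term $Cr\|w\|_{m,\eta_0}$. This gives
$$\|u-u'\|_{m,\eta_0}\le C\big(|z-z'|+|\lambda-\lambda'|\big). \tag{14}$$
So the admissible solution is unique. Call it $\mathbf u(\cdot\,;z,\lambda)$.

We also need the linearized estimate. At an admissible $u$,
$$D_uG\,w=(P_0+\mathcal A\cdot J^2)w+(D_u\mathcal A\,w)\cdot J^2u .$$
The last term vanishes off $I_u$. As in the second case above, its norm $|\cdot|_l$ is at most $Cr[w]_{l+1}$ for $l\le m-1$. Thus, for $w\in X^{m+1}_{\eta_0}$ satisfying the Dirichlet condition and $\eta\in[\eta_0,\gamma/2]$,
$$\|w\|_{l+1,\eta}\le C\big(|\Pi W(0)|+\|D_uG\,w\|_{l,\eta}\big). \tag{15}$$

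**Step 3. Smoothness.** Now fix $r$. Write $v=(u,\lambda)$, and add $|\lambda|$ to the norms of $u$. For $d/2<l\le m-1$ and $2\le i\le k+1$, the product and composition estimates give
$$|D^iG(v)[w_1,\dots,w_i]|_l\le C\big(1+[v]_{l+2}\big)^c\prod_{n=1}^i[w_n]_{l+2}. \tag{16}$$
The exponent $c$ depends only on $m$ and $k$. Define $\eta_1=\eta_0$ and $\eta_j=c\eta_0+j\eta_{j-1}$. Our requirement on $\eta_0$ is that $\eta_{k+1}\le\gamma/2$.

Let $v=(\mathbf u,\lambda)$, regarded as a function of $(z,\lambda)$. Let $\Delta^j$ be any product of $j$ differences with step $h$ in coordinate directions. We prove that, locally uniformly in $(z,\lambda)$,
$$\|\Delta^jv\|_{m+1-j,\eta_j}\le C|h|^j\qquad(1\le j\le k+1). \tag{17}$$

The case $j=1$ is (14). For $j\ge2$, let $v_s$, $s\in[0,1]^j$, be the multiaffine interpolation of the $2^j$ values of $v$ that occur in $\Delta^jv$. Since $G$ vanishes at the vertices,
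$$0=\int_{[0,1]^j}\partial_{s_1}\cdots\partial_{s_j}G(v_s)\,ds=\int_{[0,1]^j}DG(v_s)\,\Delta^jv\,ds+\mathcal S .$$
Here $\mathcal S$ is a sum of integrals of terms $D^iG(v_s)[\partial_{B_1}v_s,\dots,\partial_{B_i}v_s]$, over partitions of $\{1,\dots,j\}$ into $i\ge2$ blocks. Each $\partial_Bv_s$ is a convex combination of differences of order $|B|<j$. By induction and (16), $\|\mathcal S\|_{m-j,\eta_j}\le C|h|^j$.

Induction also gives $v_s-v_0=O(|h|)$ and $\Delta^jv=O(|h|^{j-1})$ in $X^{m+2-j}_{\eta_{j-1}}$. By (16) with $i=2$, replacing $DG(v_s)$ by $DG(v_0)$ therefore costs $O(|h|^j)$ in $X^{m-j}_{\eta_j}$. Since $\Delta^j\lambda=0$ and $\Delta^jz=0$, estimate (15) with $l=m-j$ proves (17).

By (17), the mollifications of $\mathbf u$ in $(z,\lambda)$ are locally bounded in $C^{k+1}$, with values in $X^{m-k}(I)$. They converge uniformly, and hence in $C^k$ by interpolation. So $\mathbf u$ is $C^k$.

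At $\lambda=0$ we have $\|\mathbf u\|_{m+1,\eta_0}\le C|z|$, and hence $\|P_0\mathbf u\|_{0,2\eta_0}\le C|z|^2$. Subtract the solution of $P_0u=0$ with data $z$ and apply Lemma 8. This gives $\Psi_0(z)=z+O(|z|^2)$ and completes part 1.

**Step 4. Invariance and completeness.** Admissibility is preserved by translations by $\pm T$. So uniqueness gives the translation identity in part 2, with
$$\phi_\lambda^{\pm1}(z)=\Pi\mathbf U(\pm T;z,\lambda).$$
The bound in part 2 is (10). On any fixed compact interval, the cutoffs are inactive when $z$ and $\lambda$ are small, so $\mathbf u$ solves (1) there.

In the autonomous case every translation preserves admissibility. The resulting flow has generator $Z=\Pi\,\partial_t\mathbf U(0;z,\lambda)$, which is $C^k$ because $m-k\ge2$.

A sufficiently small solution of (1) on $\mathbb R$ is admissible. This proves part 3.

**Step 5. Attraction.** Let $E_u=0$. While $|u|_{m+1}$ is below a fixed small constant, the solution $u$ satisfies $Pu=F_\lambda$ for a $\delta$-perturbation $P$. Lemma 7 gives
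$$|u(t)|_{m+1}\le C\Big(|u(0)|_{m+1}+|\lambda|+\sup_{[0,t]}\|U\|\Big)\le C\varepsilon .$$
For small $\varepsilon$, a continuity argument and (S4) prove the continuation statement and the bound.

Fix a large $L$, chosen below, and decrease $\varepsilon$ accordingly. For $nL<t_*$, let $u^n$ be the admissible solution with $\Pi U^n(nL)=\Pi U(nL)$. Put
$$d_n=\|U(nL)-U^n(nL)\|=\|U(nL)-\Psi_\lambda(\Pi U(nL))\| .$$
On $[nL,(n+1)L]$ the function $u^n$ is small and solves (1). So $w=u-u^n$ solves a homogeneous equation $Pw=0$ there, for $t<t_*$. Here $P$ is a $C_L\varepsilon$-perturbation with $m-1$ in place of $m$, which is allowed because $m-1>d/2+2$.

Since $W(nL)\in E_s$, Lemma 6 gives, when $(n+1)L<t_*$,
$$\|W((n+1)L)\|\le Ce^{-\gamma L}d_n ,$$
with $C$ independent of $L$. The point $U^n((n+1)L)$ lies on the graph of $\Psi_\lambda$, and $\Psi_\lambda$ is Lipschitz by (14). Hence $d_{n+1}\le C'e^{-\gamma L}d_n$. Choose $L$ so that $d_{n+1}\le e^{-\gamma L/2}d_n$.

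Estimate (14), centered at time $(n+1)L$, also gives
$$\|U^{n+1}(t)-U^n(t)\|\le Ce^{\eta_0|t-(n+1)L|}d_n .$$
Let $t\in[jL,(j+1)L]$, $t<t_*$ and $n\ge j$. Sum these bounds, using $\eta_0<\gamma/2$, and apply (S3) to $u-u^j$. This yields
$$\|U(t)-U^n(t)\|\le Cd_j\le Ce^{-\gamma t/2}d_0 .$$
If $t_*<\infty$, take $z_*=\Pi U^n(0)$ for the last $n$. Otherwise these vectors converge, and we take their limit. This proves (2).

**Step 6. Stability.** If $U(0)$ is close to $\Psi_\lambda(\mathcal I)$, then $d_0$ is small. By (2) at $t=0$, the point $z_*$ is close to $\mathcal I$, uniformly in $t_*$. Its forward orbit stays close to $\mathcal I$. By part 2 and (2), $\|U(t)\|\le\varepsilon/2$ on $[0,t_*)$, provided $\mathcal I$ and $\lambda$ are near enough to $0$. So the bound $\|U\|\le\varepsilon$ never fails, and we may take $t_*=\infty$. ∎

## 6. Proof of Theorem 3

All the conditions $(N_l)$ coincide, so Theorem 2 applies for every $k$, with any $T>0$. The finite-dimensional spaces $E_c$ and $E_u$ are invariant under the linear group. They are therefore the sums of the generalized eigenspaces with $\operatorname{Re}\Lambda=0$ and $\operatorname{Re}\Lambda>0$, respectively.

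Since $F_\lambda=0$, we have $\mathbf u(\cdot\,;0,\lambda)=0$ and $Z(0,\lambda)=0$. Differentiating the invariance relation at $z=0$ shows that
$$D\Psi_\lambda(0)\,e^{tD_zZ(0,\lambda)}z$$
is the Cauchy data of a solution of the linearized equation at $\lambda$. Thus $D_zZ(0,0)$ is the linear generator on $E_c$. Also, the eigenvalue of $D_zZ(0,\lambda)$ near $i\omega_0$ is $\Lambda(\lambda)$.

The finite-dimensional Hopf theorem [CR] now applies to $Z$. For a $C^j$ field, $j\geq2$, it gives a $C^{j-1}$ branch that contains all small periodic orbits with period near $2\pi/\omega_0$. For a planar $C^5$ field, the nontrivial Floquet exponent is
$$-\lambda''(0)\operatorname{Re}\Lambda'(0)\,s^2+o(s^2).$$

Apply Theorem 2 first with $k=5$ and the fixed $m$. Its parts 2 and 3 lift the branch to (1) and give uniqueness. Under the additional spectral assumption, $E_u=0$ and $\dim E_c=2$. If the exponent is negative, the planar orbit is stable with exponential asymptotic phase, and parts 4 and 5 transfer this to (1). If it is positive, nearby solutions on the center manifold leave a neighborhood of the orbit.

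Finally, apply Theorem 2 with larger indices. By Sobolev embedding, $\mathbf u$ can be made jointly smooth in $(t,x,z,\lambda)$ to any prescribed finite order. This gives the $C^k$ curve in part 1, and its expansion follows from the tangency of $\Psi_0$. By uniqueness and continuity, it traces an initial arc of the same branch. ∎

**Example.** In the unit ball of $\mathbb R^3$, consider
$$u_{tt}-\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}+\epsilon\,(|x|^2-\lambda+\kappa u^2)\,u_t=0,$$
with $\epsilon>0$ small and fixed. The mean of $|x|^2$ over any chord is at least $1/3$, and $|x|^2=1$ on gliding rays. So $(N_0)$ holds for $\lambda<1/3$, although for $\lambda>0$ the damping is negative near the center.

The Dirichlet frequencies are the zeros $j$ of the Bessel functions $J_\nu$, $\nu=\frac12,\frac32,\dots$. The mean of $|x|^2$ in the corresponding mode is $\frac13+\frac{2(\nu^2-1)}{3j^2}$. In each spherical-harmonic sector, consecutive frequencies differ by at least $\pi$. Perturbation theory therefore gives, uniformly in the mode,
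$$\operatorname{Re}\Lambda=\frac\epsilon2\Big(\lambda-\frac13-\frac{2(\nu^2-1)}{3j^2}\Big)+O(\epsilon^2).$$
A simple pair crosses first, transversally, at $\lambda=\frac13-\frac1{2\pi^2}+O(\epsilon)$. Theorem 3, including its stability criterion, applies there.

## 7. Proof of Theorem 4

On $\mathbb R/2\pi\mathbb Z$ put
$$\mathcal F[u]=u_{tt}-u_{xx}+2u_t+u_x-\tfrac34u+(u^2+u_x^2-\lambda)u_t+\operatorname{Im}\big(e^{-ix}(u-iu_x)^2\big)(u_{xx}+u).$$
Our equation will be $\mathcal F[u]=R(x,u,u_x,u_t)$, where $R$ is smooth and vanishes to infinite order at $u=u_x=0$.

**The hypotheses.** Here $\sigma_0=2\pm1$, so $(N_0)$ holds. The eigenvalues in the mode $e^{ijx}$ solve
$$\Lambda^2+(2-\lambda)\Lambda+j^2+ij-\tfrac34=0 .$$
At $\lambda=0$ the only imaginary roots are $\Lambda=\mp i/2$, for $j=\pm1$. They are simple, and $\operatorname{Re}\Lambda'(0)=1/10$.

For $\lambda>0$, the function $u_*=\sqrt\lambda\cos(x-t/2)$ solves $\mathcal F[u_*]=0$. We work with functions that are $4\pi$-periodic in $t$.

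**A singular solution of the linearized equation.** In the coordinates $t$ and $\phi=x-t$, the linearization at $u_*$ is
$$P_*=\partial_t^2-2\partial_t\partial_\phi+\lambda\sin\phi\,\partial_\phi^2+2\partial_t-\big(1+\lambda\sin^2(\phi+t/2)\big)\partial_\phi+c_*,$$
with $c_*$ smooth. Hence
$$P_*\big(A(t)\phi^j\big)=j\phi^{j-1}\Big[-2A'+\big(\lambda(j-1)-1-\lambda\sin^2(t/2)\big)A\Big]+O(\phi^j).$$
The coefficient of $A$ has mean $\lambda(j-\frac32)-1$.

Fix $N\ge4$ and $\lambda=\lambda_N=1/(N-\frac32)$. For $j=N$, the operator in brackets has a positive periodic null function $A_N$. For $j>N$, it is invertible on smooth periodic functions. Solve successively for $A_{N+1},A_{N+2},\dots$ and apply Borel's lemma. This gives a smooth function
$$W=A_N(t)\phi^N+O(\phi^{N+1}),$$
supported in $|\phi|<1$, such that $P_*W$ vanishes to infinite order at $\phi=0$. The function $w_N=1_{0<\phi<\pi}W$ is $C^{N-1}$ but not $C^N$.

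**Making it an exact solution.** Away from $u=u_x=0$, use the coordinates $(x,\vartheta,\varrho,\upsilon)$ on the space of $(x,u,u_x,u_t)$ defined by
$$u-iu_x=\varrho e^{i\vartheta},\qquad \upsilon=2u_t+u_x .$$
Along $u_*$ we have $\vartheta=x-t/2$, $\varrho=\sqrt\lambda$ and $\upsilon=0$.

For small $\kappa$, evaluating $(x,\vartheta)$ along $u^+=u_*+\kappa W$ defines a diffeomorphism $\Phi_\kappa$ from the $(t,x)$-torus to the $(x,\vartheta)$-torus. It agrees with $\Phi_0$ on $\{\phi=0\}$ and outside $\operatorname{supp}W$. So the sets
$$\mathcal C=\Phi_\kappa\{\phi=0\},\qquad \mathcal D=\Phi_\kappa\{0<\phi<\pi\}$$
do not depend on $\kappa$. Define smooth functions of $(\kappa,x,\vartheta)$ by
$$\mathcal F[u^+]=\kappa H_\kappa\circ\Phi_\kappa,\qquad 2u^+_t+u^+_x=\kappa Y_\kappa\circ\Phi_\kappa .$$
On $\mathcal C$ they vanish to the following orders:

- $Y_\kappa$ vanishes to order exactly $N-1$;
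- $H_0$ vanishes to infinite order;
- $H_\kappa$ vanishes to order at least $2N-3$, since every term that is nonlinear in $W$ contains at most one second derivative.

Therefore $(H_\kappa-H_0)/Y_\kappa$ is smooth in a fixed neighborhood of $\mathcal C$, and it vanishes at $\kappa=0$. Let $\chi(x,\vartheta)$ be supported in that neighborhood and equal one near $\mathcal C$. Put
$$R_\kappa=\kappa1_{\mathcal D}H_0+\kappa1_{\mathcal D}(1-\chi)(H_\kappa-H_0)+\upsilon\,\chi\,\frac{H_\kappa-H_0}{Y_\kappa}.$$
This function is smooth, and it tends to zero locally in $C^\infty$ as $\kappa\to0$.

Evaluate it along $u=u_*+\kappa w_N$. Where $0<\phi<\pi$, we have $\upsilon=\kappa Y_\kappa$, so $R_\kappa=\kappa H_\kappa=\mathcal F[u]$. Elsewhere $\upsilon=0$ and $1_{\mathcal D}=0$, so $R_\kappa=0=\mathcal F[u]$. Thus $\mathcal F[u]=R_\kappa$ everywhere.

**Combining all $N$.** Multiply $R_\kappa$ by a compactly supported cutoff in $(\varrho,\upsilon)$ that equals one near $(\sqrt{\lambda_N},0)$. Choose the supports in $\{\varrho>0\}$, disjoint for different $N$. Take $\kappa_N\ne0$ so small that:

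- the resulting function $R^{(N)}$ has $C^N$ norm at most $2^{-N}$ in the original variables;
- $\|\kappa_Nw_N\|_{C^{N-1}}\le2^{-N}$;
- the cutoff equals one along $u_N=u_*+\kappa_Nw_N$.

Then $R=\sum_NR^{(N)}$ is smooth and vanishes to infinite order at $u=u_x=0$. Each $u_N$ is a $4\pi$-periodic solution of $\mathcal F[u]=R$ at $\lambda_N$, of class $C^{N-1}$ but not $C^N$. The $u_N$ tend to zero in every fixed $C^j$ norm. By Theorem 3(2), they lie on the Hopf branch for large $N$. ∎
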